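\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm}
\usepackage{algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\low}{\mathit{low}}
\newcommand{\high}{\mathit{high}}
\newcommand{\pred}{\mathit{pred}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\col}[1]{\langle #1\rangle}

\title{Replacement Paths via Two Sweeps and One Word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Lu proved that, on undirected graphs and directed acyclic
graphs, the replacement-paths problem reduces in linear time to the
single-source shortest-paths problem. The core of their proof is a
linear-time algorithm for the row minima of a matrix whose columns
are constant on an interval of rows and infinite elsewhere. We give a
short, self-contained proof of their theorem. We cut each interval at
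the row divisible by the highest power of two. The candidates that a
sweep has to remember can then be indexed by distinct powers of two,
so their set fits in one machine word. One sweep in each direction
finds all row minima, with no blocks, recursion, or union-find.
\end{abstract}

\section{Introduction}

How much does the distance between two nodes grow when one edge or
one node fails? Let $G$ be a graph with edge weights $w$, and let
$d_G(u,v)$ be the distance from $u$ to $v$ in $G$. Given a shortest
path $P$ from $r$ to $s$, the \emph{replacement-paths problem} comes
in two versions.
\begin{itemize}
\item The \emph{edge-avoiding version} asks for $d_{G-e}(r,s)$ for
  every edge $e$ of $P$.
\item The \emph{node-avoiding version} asks for $d_{G-v}(r,s)$ for
  every internal node $v$ of $P$.
\end{itemize}
We give a new proof of the following two theorems of Lee and
Lu~\cite{LL}. As in their theorems, weights are nonnegative reals in
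undirected graphs and arbitrary reals in directed acyclic graphs.

\begin{theorem}\label{thm:undirected}
Suppose that we are given an undirected graph $G$ with $n$ nodes and
$m$ edges, a shortest path $P$ between distinct nodes $r$ and $s$,
and the distances $d_G(r,v)$ and $d_G(v,s)$ for every node $v$.
\begin{enumerate}
\item The edge-avoiding version can be solved in $O(n+m)$ time.
\item The node-avoiding version can be solved in $O(n+m)$ time plus
  one computation of the distances from a single node $r_0$ in an
  undirected graph $G_0$ with $O(n)$ nodes and $O(m)$ edges.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:dag}
On a directed acyclic graph with $n$ nodes and $m$ edges, both
versions can be solved in $O(n+m)$ time for any given shortest path.
\end{theorem}

The model of computation is that of~\cite{LL}. The algorithms are
deterministic, and weights are only added and compared. Integers of
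magnitude $O(n+m)$ serve as array indices and admit unit-cost
arithmetic, including division with remainder.

\subsection{Technical overview}

A matrix is \emph{$k$-concise}~\cite{LL} if the finite entries of
each column form at most $k$ intervals of rows, with a constant value
on each interval. The matrix is given by listing these intervals and
values. \emph{Concise} means $1$-concise. We write $\col{a,b,c}$ for
the column that has value $c$ in rows $a,\ldots,b$ and $\infty$
elsewhere, and say that it \emph{covers} those rows. Each edge of $G$
offers a detour around an interval of $P$, so both theorems come down
to finding the row minima of a concise matrix.

The natural algorithm sweeps over the rows. Among the columns
covering the current row, it may forget one if another ends no
earlier and has no larger value. The remaining columns form a
staircase: the later a column ends, the larger its value. The only
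obstacle to linear time is finding the place of a new column in the
staircase, which is a predecessor search among $n$ possible last
rows.

Lee and Lu do this search by table lookup in blocks of
$O(\log\log n)$ rows. For the intervals that cross blocks they
develop a second algorithm, which runs in $O(m+n\log\log n)$ time. It
works on $O(\log\log n)$ scales and calls a third algorithm for
matrices with short intervals and few distinct endpoints. A
three-way splitting of columns ties these algorithms together.

We use only the sweep, and run it on the whole matrix. Let $\low(i)$
be the largest power of two dividing $i$. Suppose that in every
column $\col{a,b,c}$ the function $\low$ is largest at the last row
$b$. If two columns overlap and one ends earlier, then its last row
lies inside the other column and so has smaller $\low$. Thus we may
order the staircase by $\low(b)$ in place of $b$. There are only
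$O(\log n)$ such keys, a set of them is a single integer, and
predecessor search takes constant time. An arbitrary column, cut
where $\low$ is largest, is the union of one such column and the
mirror image of another.

\subsection{Related work}

The structure of replacement paths used in Section~\ref{sec:prelim}
is due to Malik, Mittal, and Gupta~\cite{MMG} and to Nardelli,
Proietti, and Widmayer~\cite{NPW1,NPW2}; see Bhosle~\cite{Bhosle} for
acyclic graphs. The matrix formulation is from~\cite{LL}, and the
auxiliary graph $G_0$ follows~\cite{LL,MS,Kare}. We claim no novelty
for that section, but prove everything in it.

Kare~\cite{Kare} gave a simple replacement-paths algorithm that
spends $O(m+p^2)$ time beyond the shortest-path computations, where
$p$ is the number of edges of $P$. Eppstein and
Muthukrishnan~\cite{EM} solved the row-minima problem in linear time
when the values are small integers, and hence can be sorted, using
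the union-find structure of Gabow and Tarjan~\cite{GT}. The problem
is also the sensitivity analysis of a minimum spanning tree that is a
path. Pettie~\cite[\S2.2]{Pettie} states a linear bound for that case
and leaves it as an exercise. One way to get this bound is to imitate
the block method for range minima~\cite{BF}: use blocks of $\log n$
rows, a sparse table run backward for whole blocks, prefix and suffix
scans for partial blocks, and a bit-string sweep inside each block.
Our proof needs only the last of these parts.

The staircase sweep with a bit string is Algorithm~1 of~\cite{LL}.
Labeling an interval by its element with the most trailing zeros, and
storing sets of such labels in a word, goes back to Schieber and
Vishkin~\cite{SV}. Cutting intervals at divide-and-conquer midpoints
is standard for range queries~\cite{AS}. King~\cite{King} and
Hagerup~\cite{Hagerup} pack lists of candidate path maxima into words
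in trees of logarithmic depth. Our contribution is the observation
that cutting the columns and changing the keys lets the sweep solve
the entire problem. We have not seen this elsewhere.

\subsection{Road map}

Section~\ref{sec:prelim} reduces both versions to row minima.
Section~\ref{sec:minima} computes row minima in linear time and
deduces the theorems. Section~\ref{sec:conclude} contains final
remarks.

\section{Preliminaries}\label{sec:prelim}

This section treats undirected and directed acyclic graphs together.
An undirected edge may be read in either direction. We write $d$ for
$d_G$ and set $\min\emptyset=\infty$. In both kinds of graph, the
weight of a walk is at least the distance between its ends. We
discard the nodes that are unreachable from $r$.

Let $P$ have nodes $r=v_0,v_1,\ldots,v_p=s$ and edges
$e_i=v_{i-1}v_i$. A graph search along the edges $uv$ with
$d(r,u)+w(uv)=d(r,v)$ extends $P$ to a shortest-paths tree $T$ rooted
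at $r$. The \emph{level} $\lambda(v)$ of a node $v$ is the largest
$i$ such that $v_i$ lies on the path of $T$ from $r$ to $v$. The tree
and the levels take $O(n+m)$ time to compute.

\begin{lemma}\label{lem:avoid}
Let $v$ be a node of level $i$. Some shortest path from $r$ to $v$
avoids $v_{i+1},\ldots,v_p$. If $d(v,s)<\infty$, then some shortest
path from $v$ to $s$ avoids $v_0,\ldots,v_{i-1}$.
\end{lemma}

\begin{proof}
For the first claim, take the path in $T$. For the second, suppose
that a shortest path $Q$ from $v$ to $s$ visits $v_k$ with $k<i$. As
$v_k$ is a proper ancestor of $v$ in $T$, this cannot happen in a
directed acyclic graph. In an undirected graph, the paths of $T$ from
$v_k$ to $v$ and from $v_k$ to $s$ are shortest paths, and both pass
through $v_i$. Since weights are nonnegative,
\[
w(Q)\ge d(v,v_k)+d(v_k,s)\ge d(v,v_i)+d(v_i,s).
\]
The right side is the weight of the path that climbs $T$ from $v$ to
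$v_i$ and then follows $P$ to $s$. That path is therefore shortest,
and it avoids $v_0,\ldots,v_{i-1}$.
\end{proof}

In the matrices below, a column with an empty interval or an infinite
value is omitted.

\subsection{The edge-avoiding version}

For an edge $xy$, let $\cost_1(xy)=d(r,x)+w(xy)+d(y,s)$. Let $M$ be
the matrix with rows $1,\ldots,p$ that has a column
$\col{\lambda(x)+1,\lambda(y),\cost_1(xy)}$ for each edge $xy$ not on
$P$ with $\lambda(x)<\lambda(y)$.

\begin{lemma}\label{lem:edge}
The minimum of row $i$ of $M$ is $d_{G-e_i}(r,s)$.
\end{lemma}

\begin{proof}
The only edge $xy$ of $P$ with $\lambda(x)<i\le\lambda(y)$ is $e_i$.
So the minimum of row $i$ is the least $\cost_1(xy)$ over the edges
$xy$ of $G-e_i$ with $\lambda(x)<i\le\lambda(y)$. Every path from $r$
to $s$ in $G-e_i$ contains such an edge and weighs at least its cost.
Conversely, let $xy$ be such an edge of finite cost. By
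Lemma~\ref{lem:avoid}, there are a shortest path from $r$ to $x$
avoiding $v_i$ and a shortest path from $y$ to $s$ avoiding
$v_{i-1}$. Together with $xy$ they form a walk of weight
$\cost_1(xy)$ in $G-e_i$.
\end{proof}

\subsection{The node-avoiding version}

Let $G_0$ have a new node $r_0$ and the nodes of $G$ that are not on
$P$. It keeps each edge of $G$ that joins two of these nodes of the
same level. In addition, for each edge $ux$ of $G$ with $x\notin P$
and $\lambda(u)<\lambda(x)$, it has an edge $r_0x$ of weight
$d(r,u)+w(ux)$. Of parallel edges we keep a lightest one. The graph
$G_0$ has at most $n$ nodes and $m$ edges and is built in $O(n+m)$
time. It is undirected with nonnegative weights if $G$ is, and
directed acyclic if $G$ is.

For an edge $xy$ with $x\notin P$, let
$\cost_2(xy)=d_{G_0}(r_0,x)+w(xy)+d(y,s)$. Let $M'$ be the matrix
with rows $1,\ldots,p-1$ that has, for each edge $xy$ with
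$\lambda(x)<\lambda(y)$,
\begin{itemize}
\item a column $\col{\lambda(x)+1,\lambda(y)-1,\cost_1(xy)}$, and
\item a column $\col{\lambda(x),\lambda(x),\cost_2(xy)}$ if
  $x\notin P$ and $\lambda(x)\ge1$.
\end{itemize}

\begin{lemma}\label{lem:node}
The minimum of row $i$ of $M'$ is $d_{G-v_i}(r,s)$.
\end{lemma}

\begin{proof}
Consider a finite entry of row $i$, arising from an edge $xy$. As
$\lambda(y)>i$, Lemma~\ref{lem:avoid} gives a shortest path from $y$
to $s$ avoiding $v_i$. For a column of the first kind we have
$\lambda(x)<i$, and the lemma also gives a shortest path from $r$ to
$x$ avoiding $v_i$. For a column of the second kind, take a shortest
path from $r_0$ to $x$ in $G_0$. All its nodes after $r_0$ have level
$i$ and are off $P$. Its first edge comes from an edge $ux'$ with
$\lambda(u)<i$. Replacing that first edge by the path of $T$ from $r$
to $u$, followed by $ux'$, gives a walk of the same weight from $r$
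to $x$ in $G-v_i$. In both cases the entry is the weight of a walk
from $r$ to $s$ in $G-v_i$.

Conversely, let $Q$ be a path from $r$ to $s$ in $G-v_i$, and let
$xy$ be its first edge with $\lambda(y)>i$. If $\lambda(x)<i$, then
$\cost_1(xy)$ is an entry of row $i$ and is at most $w(Q)$. Otherwise
$\lambda(x)=i$. Let $u$ be the last node of $Q$ before $x$ with
$\lambda(u)<i$. The nodes of $Q$ after $u$, up to and including $x$,
have level $i$ and differ from $v_i$, so they are off $P$. They give
a path from $r_0$ to $x$ in $G_0$ that weighs no more than the part
of $Q$ from $r$ to $x$. Hence the entry $\cost_2(xy)$ of row $i$ is
at most $w(Q)$.
\end{proof}

\section{Row minima in two sweeps}\label{sec:minima}

\begin{lemma}\label{lem:minima}
The row minima of an $O(1)$-concise matrix with $n$ rows and $m$
columns can be found in $O(n+m)$ time.
\end{lemma}

Given the distances, the matrices $M$ and $M'$ are built in linear
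time and have at most $n$ rows and $2m$ columns. So
Lemmas~\ref{lem:edge}, \ref{lem:node}, and~\ref{lem:minima} prove
Theorem~\ref{thm:undirected}. They also prove Theorem~\ref{thm:dag},
because in a directed acyclic graph the distances from $r$, to $s$,
and from $r_0$ are computed in linear time by scanning the nodes in
topological order or its reverse.

It remains to prove Lemma~\ref{lem:minima}. Let $N$ be the least
power of two greater than $n$, so $N\le2n$. For a positive integer
$x$, let $\low(x)$ be the largest power of two dividing $x$, and let
$\high(x)$ be the largest power of two not exceeding $x$. Put
$\high(0)=0$. We tabulate both functions for $x<2N$ in $O(n)$ time,
using $\low(2x)=2\low(x)$, $\low(2x+1)=1$, and
$\high(2x)=\high(2x+1)=2\high(x)$ for $x\ge1$.

\subsection{The peak of an interval}

\begin{lemma}\label{lem:peak}
For $1\le a\le b<N$, exactly one integer of $[a,b]$ maximizes $\low$.
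This integer, the \emph{peak} of $[a,b]$, can be found in $O(1)$
time.
\end{lemma}

\begin{proof}
Let $h=\high(b-a+1)$. The interval has at least $h$ and fewer than
$2h$ integers, so it contains one or two multiples of $h$, namely
$h\lceil a/h\rceil$ and $h\lfloor b/h\rfloor$. All its other integers
have $\low$ less than $h$. If there is one multiple, it is the peak.
If there are two, then exactly one is divisible by $2h$, and that one
is the peak.
\end{proof}

\subsection{A sweep for columns that end at their peaks}

\begin{lemma}\label{lem:sweep}
Suppose that a concise matrix has rows $1,\ldots,N-1$ and $m$
columns, and that $b$ is the peak of $[a,b]$ for each column
$\col{a,b,c}$. Then its row minima can be found in $O(N+m)$ time.
\end{lemma}

\begin{proof}
The \emph{key} of a column $\col{a,b,c}$ is $\low(b)$. By hypothesis,
\begin{equation}\label{eq:key}
\low(i)<\low(b)\qquad\text{whenever }a\le i<b.
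\end{equation}
We add a sentinel column $\col{1,N,\infty}$ with key $N$, which also
satisfies~\eqref{eq:key}. One column \emph{dominates} another if its
key is at least as large and its value is at most as large. This
relation is transitive.

The algorithm \emph{stores} some columns with distinct keys, always
including the sentinel. The value of the stored column with key $h$
is $q(h)$, and the sum of the stored keys is an integer $Z<2N$. So
the stored keys are the $1$-bits of $Z$, and the smallest one is
$\low(Z)$. For a power of two $h<N$, the smallest stored key that is
at least $h$ and the largest stored key that is at most $h$ are
\[
\suc(h)=\low\bigl(Z-(Z\bmod h)\bigr)
\qquad\text{and}\qquad
\pred(h)=\high(Z\bmod 2h),
\]
where $\pred(h)=0$ if there is no such key. We group the columns by
first row in $O(N+m)$ time and run Algorithm~\ref{alg:sweep}.
Figure~\ref{fig:example} shows an example.

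\begin{algorithm}[t]
\begin{tabbing}
\quad\=\emph{Substep 1a}:\quad\=\qquad\=\qquad\=\kill
\>\emph{Start}:\>Set $Z=N$, $q(N)=\infty$, and $q(0)=-\infty$.\\
\>\emph{Rounds}:\>For $i=1,\ldots,N-1$:\\
\>\emph{Step 1}:\>\>For each input column $\col{i,b,c}$, set
  $h=\low(b)$, and if $c<q(\suc(h))$:\\
\>\emph{Substep 1a}:\>\>\>While $q(\pred(h))\ge c$, subtract
  $\pred(h)$ from $Z$.\\
\>\emph{Substep 1b}:\>\>\>Add $h$ to $Z$ and set $q(h)=c$.\\
\>\emph{Step 2}:\>\>Output $\mu(i)=q(\low(Z))$.\\
\>\emph{Step 3}:\>\>If $\low(Z)=\low(i)$, subtract $\low(i)$ from $Z$.
\end{tabbing}
\caption{Row minima when every column ends at its peak.}
\label{alg:sweep}
\end{algorithm}

\begin{figure}[t]
\centering
\begin{tabular}{|c|c||c|c|c|c|c|c||c|c|}
\hline
$i$&$\low(i)$&\multicolumn{6}{c||}{matrix}&$Z$&$\mu(i)$\\
\hline\hline
1&1&8&5& & & & &1110&5\\ \hline
2&2&8&5&3& & & &1100&3\\ \hline
3&1&8& &3&6& & &1100&3\\ \hline
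4&4&8& &3& & & &1100&3\\ \hline
5&1& & & & &9&2&1011&2\\ \hline
6&2& & & & &9& &1010&9\\ \hline
7&1& & & & & & &1000&$\infty$\\ \hline
\end{tabular}
\caption{A run with $N=8$. Blank entries are $\infty$. The six
  columns have keys $4,2,4,1,2,1$. The integer $Z$ is shown in binary
  as it stands at Step~2.}
\label{fig:example}
\end{figure}

Call a column $\col{a,b,c}$ \emph{live} from the moment Step~1 has
processed it until Step~3 of round $b$. The sentinel is always live.
We show that the following invariants, which hold at the start, are
preserved.
\begin{itemize}
\item[(I1)] The stored columns are live, and their values strictly
  increase with their keys.
\item[(I2)] Every live column is dominated by a stored column.
\end{itemize}

\emph{Step 1.} If $c\ge q(\suc(h))$, then a stored column dominates
the new one, and nothing needs to change. Otherwise, by (I1), every
stored column with key at least $h$ has value greater than $c$. Again
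by (I1), Substep~1a removes exactly the stored columns that the new
one dominates. These include the one with key $h$, if any. Each
remaining stored column has either a smaller key and a smaller value
than the new one, or a larger key and a larger value. So (I1) holds
after Substep~1b, and (I2) holds by transitivity.

\emph{Step 2.} The live columns are now exactly those covering row
$i$. By (I1) and (I2), their least value is that of the stored column
with the smallest key. So $\mu(i)$ is the minimum of row $i$.

\emph{Step 3.} The columns that cease to be live end at row $i$ and
have key $\low(i)$. By~\eqref{eq:key}, every other live column has a
larger key. Hence Step~3 removes exactly the stored column ending at
row $i$, if there is one, and that column dominates no column that
stays live. Both invariants are preserved.

Each elementary operation takes $O(1)$ time. Each iteration of
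Substep~1a removes a column stored by Substep~1b, so there are at
most $m$ such iterations in all. The total time is $O(N+m)$.
\end{proof}

\subsection{Proving Lemma~\ref{lem:minima}}

\begin{proof}[Proof of Lemma~\ref{lem:minima}]
Give each interval a column of its own. This leaves the row minima
unchanged and yields a concise matrix with $O(m)$ columns. For each
column $\col{a,b,c}$, find the peak $t$ of $[a,b]$ by
Lemma~\ref{lem:peak}. Put $\col{a,t,c}$ in a matrix $M_1$ and
$\col{N-b,N-t,c}$ in a matrix $M_2$, both with rows $1,\ldots,N-1$.

The peak of $[a,t]$ is $t$. Since $\low(N-i)=\low(i)$ for $0<i<N$,
the peak of $[N-b,N-t]$ is $N-t$. So Lemma~\ref{lem:sweep} computes
the row minima $\mu_1$ of $M_1$ and $\mu_2$ of $M_2$ in $O(n+m)$
time. A row $i$ lies in $[a,b]$ if and only if $i\in[a,t]$ or
$N-i\in[N-b,N-t]$. The minimum of row $i$ of the input is therefore
$\min\{\mu_1(i),\mu_2(N-i)\}$.
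\end{proof}

\section{Concluding remarks}\label{sec:conclude}

The consequences drawn in~\cite{LL} for planar and minor-closed
classes carry over to our $G_0$. For each $i\ge1$, the subgraph of
$G_0$ induced by $r_0$ and the nodes of level $i$ is a minor of $G$,
as one sees by contracting the subtree of $T$ formed by the levels
below $i$. These subgraphs share only $r_0$, so the linear-time
shortest-path algorithms of~\cite{HKRS,TM} can be run on each of them
separately.

The constants in the sweep are small. A column takes part in one test
in Step~1, causes at most one failed test in Substep~1a, and is
removed at most once. A concise $n\times m$ matrix is thus handled
with at most $6m+n$ comparisons of values. Like the algorithm
of~\cite{LL}, ours relies on random access, and we do not obtain a
linear bound for pointer machines.

\end{document}
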